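# Deadlock-Freedom as a Single Choreography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which networks of named sequential processes can be expressed by choreographies when the processes compute arbitrarily on data. For all finite sets of process names and labels we construct one finite, tail-recursive, projectable choreography $U$ with the following property. A network $N$ is deadlock-free if and only if it is weakly bisimilar to the endpoint projection of $U$, with the local functions of $U$ instantiated by the local code of $N$. The equivalence observes all communications of $N$, termination and divergence, and it hides a fixed set of auxiliary processes. Earlier completeness theorems require the network, or a type certifying it, to be finite-state.

The proof rests on a deadlock detector that is finite-state, has no races, and uses bounded buffers. We also prove that completeness fails without auxiliary processes, and that it fails for race-free communication over shared channels when local functions must be computable.

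## 1 Introduction

A choreography describes the communications of a distributed system from a global viewpoint. Endpoint projection (EPP) compiles it into a network of processes, and this network is deadlock-free whatever its local functions compute [3,14]. The converse problem asks which deadlock-free networks can be written as choreographies.

Acclavio, Manara and Montesi [1] proved completeness for recursion-free, race-free networks of the π-calculus. With Peressotti, they later treated finite-state recursive networks whose processes address each other by name [2]. Analogous theorems hold for multiparty session types [8,16]. All of these results build the global description by exploring a finite state space.

Choreographic programming languages, however, compute on data and are Turing-complete [6]. A network with data may be deadlock-free for reasons that its control flow does not show. In the following network each process runs three blocks, separated by semicolons, and $\mathsf{in}$ reads a natural number from the environment.

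$$
\begin{array}{llll}
p:: & \mathsf{in}(x).\,r!x\ ; & q!x.\,q?y\ ; & \text{if } x=y \text{ then } r!0 \text{ else } s!0\\
q:: & \mathsf{in}(y).\,s!y\ ; & p?x.\,p!y\ ; & \text{if } x=y \text{ then } s!0 \text{ else } r!0\\
r:: & p?x\ ; & s!x.\,s?y\ ; & \text{if } x=y \text{ then } p?z \text{ else } q?z\\
s:: & q?y\ ; & r?x.\,r!y\ ; & \text{if } x=y \text{ then } q?z \text{ else } p?z
\end{array}\tag{1}
$$

It is deadlock-free only because the four tests agree. With loops, such agreements can depend on arbitrarily hard arithmetic, and deadlock-freedom is undecidable. The projections of a decidable language therefore cannot be exactly the deadlock-free *programs*. We show that they can be exactly the deadlock-free *behaviours*.

### 1.1 Contributions of the paper

We consider finitely many sequential processes that communicate synchronously with named partners, as in [2,14,16]. We place no restriction on their recursion, data or local computation.

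1. **Completeness (Theorem 11).** A network is deadlock-free if and only if it is weakly bisimilar to a projected finite choreography. The choreography depends only on the process names and labels of the network. The network enters only through the interpretation of four local operations, which run its code step by step.

2. **A race-free deadlock detector (Section 3).** The choreography runs the given network and turns its deadlocks into orderly termination. A central scheduler cannot do this faithfully. It must choose one process to listen to, and it blocks the others while that process is busy. We use probes that travel along chains of waiting processes. One token per possible cycle both limits the creation of probes and destroys the obsolete ones. This makes the detector finite-state and ensures that it never blocks the computation.

3. **Limits of completeness (Theorems 13 and 14).** Auxiliary processes are necessary, even for a recursion-free network of four processes. If named partners are replaced by shared channels, no race-free finite-control language with computable local functions is complete, even with auxiliary processes.

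### 1.2 Structure of the paper

Section 2 defines networks and choreographies, and reduces the construction of a choreography to a finite-state termination property. Section 3 builds the detector and proves that it has this property. Section 4 proves completeness, and Section 5 proves the two negative results. Section 6 compares our results with earlier work, and Section 7 lists open problems.

## 2 Networks and Choreographies

In this section we fix the two languages. We keep the control structure of a program separate from the meaning of its local operations, because projection inspects only the former.

### 2.1 Networks and their semantics

We use symbols for *expressions* $e$, *commands* $c$ and *tests* $t$. Each test has a finite non-empty set $I_t$ of outcomes. **Process terms** are the possibly infinite trees generated by

$$P::=\mathbf 0\ \mid\ q!\ell\langle e\rangle.P\ \mid\ q?\{\ell(x_\ell).P_\ell\}_{\ell\in L}\ \mid\ c.P\ \mid\ t\{i:P_i\}_{i\in I_t}$$

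where $q$ is a process name, $L$ is a finite non-empty set of labels, and each $x_\ell$ is a variable. The constructs are termination, send, receive, local command and conditional.

Let $\Pi$ and $\Lambda$ be finite sets of names and labels. A **skeleton** $S$ over $(\Pi,\Lambda)$ assigns to each $p\in\Pi$ a term $S(p)$ that mentions only names in $\Pi\setminus\{p\}$ and labels in $\Lambda$. It is **terminated** if all its terms are $\mathbf 0$. It has **finite control** if each term has finitely many distinct subterms, that is, if it is given by finitely many guarded tail-recursive procedures.

A skeleton enables the following **actions**, each of which moves the processes involved to the corresponding continuations:

- $p.e\to q.x:\ell$, if $S(p)=q!\ell\langle e\rangle.P$ and $S(q)$ is a receive from $p$ with a branch $\ell(x).Q$;
- $p.c$, if $S(p)=c.P$;
- $p.t{=}i$, for every $i\in I_t$, if $S(p)$ starts with the test $t$.

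A **run** is a finite sequence of consecutive actions. It is **complete** if it ends in a terminated skeleton. We write $v\sim w$ if $w$ is obtained from $v$ by swapping adjacent actions that involve disjoint sets of processes. Such swaps preserve runs and their final skeletons.

A skeleton is **deadlock-free** if every run that cannot be extended is complete. It is **normed** if every run extends to a complete one. Normed skeletons are deadlock-free.

A **network**, or **instance** of a skeleton, adds a store for each process and an interpretation of the symbols. Stores map variables to values. An expression denotes a total function from stores to values, and a test $t$ denotes a total function from stores to $I_t$. A command maps each store to a non-empty set of outcomes $(a,\sigma)$, where $\sigma$ is the new store and $a$ is either $\tau$ or an event shared with the environment. The **steps** of a network follow the actions of its skeleton.

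- A communication stores the value $v$ of $e$ at $p$ in the variable $x$ of $q$. It is labelled $p\to q:\ell(v)$.
- A command takes one of its outcomes $(a,\sigma)$. It is labelled $\tau$ if $a=\tau$, and $p{:}a$ otherwise.
- A test takes the outcome determined by the store. It is labelled $\tau$.

An **execution** is a sequence of steps. A network is **deadlock-free** if every reachable network with no step is terminated. A network has a step exactly when its skeleton enables an action, so every instance of a deadlock-free skeleton is deadlock-free. Network (1) shows that a deadlock-free network need not have a deadlock-free skeleton.

**Remark 1.** Terms and interpretations are arbitrary. They cover general recursion, higher-order local code, and partners computed from received data. An internal choice is a command followed by a test. A local computation that may diverge is a loop of silent steps.

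We compare a network $N$ over $(\Pi,\Lambda)$ with networks $M$ that may have more names and labels. Any step of $M$ involving a name outside $\Pi$ or a label outside $\Lambda$ is relabelled $\tau$. The processes outside $\Pi$ are **auxiliary**.

**Definition 2.** We write $N\approx M$ if some relation contains $(N,M)$ and satisfies the following for each of its pairs, in both directions.

1. A step with label $\alpha$ of one side is matched by an execution $\tau^*\alpha\,\tau^*$ of the other, possibly empty when $\alpha=\tau$, and the results are related.
2. If one side is terminated, the other reaches a terminated network by $\tau$-steps.
3. If one side **diverges**, that is, has an infinite execution of $\tau$-steps, so does the other.

A network is **stable** if it has no $\tau$-step.

### 2.2 Choreographies and endpoint projection

A **choreography** is a tree generated by

$$C::=\mathbf 0\ \mid\ p.e\to q.x:\ell\,;C\ \mid\ p.c\,;C\ \mid\ p.t\{i:C_i\}_{i\in I_t}\qquad(p\ne q)$$

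that has finitely many distinct subterms, each of which has a path to $\mathbf 0$. It is thus a finite tail-recursive program in which every loop has an exit. Requiring exits only strengthens our completeness result. We read paths as sequences of actions, and call a path from the root to $\mathbf 0$ **complete**.

We use coinductive projection with full merging, presented as a subset construction [11,19]. Let $\mathcal C$ be a non-empty set of subterms. Its **front** $F_p(\mathcal C)$ consists of the subterms $D$ such that

- $D$ is reached from a member of $\mathcal C$ by a possibly empty path not involving $p$, and
- $D=\mathbf 0$ or the first instruction of $D$ involves $p$.

The front is non-empty. The term $\mathrm{EPP}_p(\mathcal C)$ is defined corecursively by the following table.

| Every member of $F_p(\mathcal C)$ | $\mathrm{EPP}_p(\mathcal C)$ |
|---|---|
| is $\mathbf 0$ | $\mathbf 0$ |
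| starts with $p.e\to q.x:\ell$, for the same $e,q,\ell$ | $q!\ell\langle e\rangle.\mathrm{EPP}_p(\mathcal C')$ |
| starts with $q.e\to p.x_\ell:\ell$, for the same $q$, with $x_\ell$ determined by $\ell$ | $q?\{\ell(x_\ell).\mathrm{EPP}_p(\mathcal C_\ell)\}_{\ell\in L}$ |
| starts with $p.c$, for the same $c$ | $c.\mathrm{EPP}_p(\mathcal C')$ |
| starts with $p.t$, for the same $t$ | $t\{i:\mathrm{EPP}_p(\mathcal C_i)\}_{i\in I_t}$ |

Here $L$ is the set of labels that occur. The sets $\mathcal C'$, $\mathcal C_\ell$ and $\mathcal C_i$ collect the continuations of the members of the front: all of them, those for label $\ell$, and those for outcome $i$, respectively.

A choreography $C$ is **projectable** if, for every $p$, some row applies to each set encountered from $\{C\}$. This is decidable. Then $\mathrm{EPP}(C)$ is the finite-control skeleton $p\mapsto\mathrm{EPP}_p(\{C\})$.

### 2.3 Normed skeletons as choreographies

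We need the finite-state correspondence between the two languages. The method is known [2,5,8,16], and we give a proof for our syntax. It uses determinacy in the sense of Kahn [9].

An **oracle** $\omega$ assigns an outcome $\omega(p,k,t)\in I_t$ to each name $p$, number $k$ and test $t$. A run or path **follows** $\omega$ if, whenever the $k$-th test of $p$ in it is $t$, its outcome is $\omega(p,k,t)$.

**Lemma 3.** Let $v$ and $w$ be runs of $S$ that follow the same oracle, with $w$ complete. Then $vv'\sim w$ for some $v'$.

*Proof.* Given the oracle, each process is involved in at most one enabled action. An enabled action therefore stays enabled until it is performed, and its processes do nothing else meanwhile. Since $w$ is complete, the first action of $v$ occurs in $w$ and is preceded only by actions of other processes. Swap it to the front, and continue by induction on the length of $v$. ∎

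**Proposition 4.**

1. If $C$ is projectable, the runs of $\mathrm{EPP}(C)$ are the prefixes of the sequences $\sim$-equivalent to complete paths of $C$. Moreover, $\mathrm{EPP}(C)$ is normed.
2. From a normed finite-control skeleton $S$ one can compute a projectable choreography $C$ such that $\mathrm{EPP}(C)$ and $S$ have the same runs.

*Proof.* (1) By induction on its length, a path from $C$ to a subterm $D$ is a run of $\mathrm{EPP}(C)$, after which each $p$ has a term $\mathrm{EPP}_p(\mathcal C)$ with $F_p(\{D\})\subseteq F_p(\mathcal C)$. In particular, complete paths are complete runs. This gives one inclusion.

Conversely, let $v$ be a run. We build a complete path $w$. Follow any path towards $\mathbf 0$ until reaching the $k$-th test of some $p$ such that the $k$-th test of $p$ in $v$ exists and has the same symbol. Take the outcome it has in $v$, and head for $\mathbf 0$ again. There are at most $|v|$ such interruptions, so we reach $\mathbf 0$. Now $v$ and $w$ follow a common oracle, and Lemma 3 gives $vv'\sim w$. This proves the other inclusion and normedness.

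(2) Order the names. For each skeleton $S'$ reachable from $S$, define a tree $C(S')$ as follows. It is $\mathbf 0$ if $S'$ is terminated. Otherwise, take the least process involved in an enabled action, put that communication, command or test at the root, and continue with the trees of the resulting skeletons. Let $C=C(S)$. It has finitely many subterms, and the paths of $C(S')$ are runs of $S'$.

Let $w$ be a complete run of $S'$, following an oracle $\omega$. By Lemma 3, the maximal path of $C(S')$ that follows $\omega$ is finite, hence complete, and it is equivalent to $w$. As $S$ is normed, every subterm therefore has a path to $\mathbf 0$. It also follows that the runs of $S$ are the prefixes of the sequences equivalent to complete paths of $C$.

It remains to show that $C$ is projectable, since (1) then applies. Every set encountered when projecting on $p$ has the following property: for some term $P$, each member is $C(S')$ for a reachable $S'$ with $S'(p)=P$. Indeed, the property holds for $\{C\}$ and passes to fronts. Every member of such a front exhibits the first constructor of $P$. So a row of the table applies, and its sets of continuations have the property again. ∎

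An action determines both the next skeleton and the operation performed on the stores. Two normed skeletons with the same runs thus have strongly bisimilar instances under every interpretation, with the same termination.

## 3 A Race-Free Deadlock Detector

In this section we build a normed finite-control skeleton in which each process may request any communication it likes. We first describe it as a machine with FIFO queues. We then bound the queues and implement them by processes.

### 3.1 The machine

Fix $(\Pi,\Lambda)$, order $\Pi$, and let $n=|\Pi|$. An **offer** is $!\ell$ with $\ell\in\Lambda$, or $?L$ with $\varnothing\ne L\subseteq\Lambda$. Two offers **match** if they are $!\ell$ and $?L$ with $\ell\in L$.

Let $\Gamma$ be the set of directed simple cycles on $\Pi$ of length at least three. For $p$ on $\gamma\in\Gamma$, write $\gamma^+(p)$ and $\gamma^-(p)$ for its successor and predecessor. These two are distinct.

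Each $\gamma\in\Gamma$ has a **token**, initially held by its least process. Let $T_p$ be the set of cycles whose tokens $p$ holds, and let
$$T_p^q=\{\gamma\in T_p\mid\gamma^+(p)=q\}.$$

For $p\ne q$ there is an initially empty queue $Q_{pq}$, written by $p$ and read by $q$. Its possible messages are

- $\mathsf{req}(o,V)$, where $o$ is an offer and $V$ is a set of cycles containing the edge from $p$ to $q$;
- $\mathsf{probe}(\gamma,r)$, where $\gamma$ contains the edge from $q$ to $p$, and $r$ lies on $\gamma$;
- $\mathsf{bye}$.

Each process has a **mode**, initially $\mathsf{Idle}$. The other modes are $\mathsf{Local}$, $\mathsf{Wait}(q,o)$, $\mathsf{Meet}(q,o,V)$ and $\mathsf{Drain}(R)$. A process **quits** by writing $\mathsf{bye}$ to every other process and entering $\mathsf{Drain}(R)$, where $R$ is the set of other processes whose $\mathsf{bye}$ it has not read. Until then it is **live**. The machine has five rules.

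**Start.** A process $p$ in $\mathsf{Idle}$ chooses one of the following outcomes.

- On $\mathsf{local}$, it enters $\mathsf{Local}$.
- On $\mathsf{end}$, it quits.
- On $(q,o)$ with $q\ne p$, it writes $\mathsf{req}(o,T_p^q)$ to $q$. For each $\gamma\in T_p^q$ it **launches** a probe by writing $\mathsf{probe}(\gamma,p)$ to $\gamma^-(p)$. It then enters $\mathsf{Wait}(q,o)$.

**Read.** A process $p$ in $\mathsf{Wait}(q,o)$ removes the first message of $Q_{qp}$ and reacts as follows.

| Message | Reaction of $p$ |
|---|---|
| $\mathsf{req}(o',V)$, where $o'$ matches $o$ | enter $\mathsf{Meet}(q,o,V)$ |
| $\mathsf{req}(o',V)$, where $o'$ does not match $o$ | quit |
| $\mathsf{probe}(\gamma,p)$ | quit |
| $\mathsf{probe}(\gamma,r)$, where $r\neq p$ and $\gamma\in T_p$ | discard it and keep waiting |
| $\mathsf{probe}(\gamma,r)$, where $r\neq p$ and $\gamma\notin T_p$ | **forward** it to $\gamma^-(p)$ and keep waiting |
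| $\mathsf{bye}$ | quit |

**Drain.** A process $p$ in $\mathsf{Drain}(R)$, with $R\neq\varnothing$ and $q=\min R$, removes the first message of $Q_{qp}$. If it is $\mathsf{bye}$, then $q$ is removed from $R$.

**Local.** A process in $\mathsf{Local}$ returns to $\mathsf{Idle}$.

**Meet.** If $p$ is in $\mathsf{Meet}(q,o,V)$, $q$ is in $\mathsf{Meet}(p,o',V')$ and the offers match, the two processes **meet**. Both return to $\mathsf{Idle}$, with
$$T_p:=(T_p\setminus T_p^q)\cup V,\qquad T_q:=(T_q\setminus T_q^p)\cup V'.$$

Local and Meet steps are **proper**. They will simulate the steps of the given network. A state is **final** if all processes are in $\mathsf{Drain}(\varnothing)$.

Tokens move forwards along their cycles and probes move backwards. When a whole cycle is blocked, the probe launched by its token holder travels round it and returns. When the holder is served instead, the token moves on and intercepts the obsolete probe.

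### 3.2 Properties of the machine

All statements below concern executions from the initial state. We say that $p$ is **committed to $q$**, with offer $o$, if its last Start step had outcome $(q,o)$ and it has not met since. Such a process is in $\mathsf{Wait}(q,o)$, is in some $\mathsf{Meet}(q,o,V)$, or has quit. Its next meeting, if there is one, is with $q$.

The meetings between $p$ and $q$ divide an execution into the **periods** of that pair.

**Lemma 5.** In each period, $p$ writes to $q$ a sequence of probes, then at most one request, then at most one $\mathsf{bye}$. It has written the request of the current period exactly when it is committed to $q$. When $p$ and $q$ meet, $Q_{pq}$ and $Q_{qp}$ are empty.

*Proof.* Process $p$ writes a request to $q$ exactly when it becomes committed to $q$, and it stays committed for the rest of the period. From then on it launches or forwards probes only for cycles with $\gamma^+(p)=q$. These go to $\gamma^-(p)\ne q$. After quitting it writes nothing more. This proves the first two claims.

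For the last claim, assume inductively that both queues are empty when the period begins. At the meeting that ends it, neither process has quit and each has read the other's request. That request was the last message written to its queue. ∎

It follows that $V=T_q^p$ and $V'=T_p^q$ in rule Meet, since token sets change only at meetings. So each token always has exactly one holder. The token of $\gamma$ moves from its holder $p$ to $\gamma^+(p)$ precisely when these two meet.

We now follow one probe through its forwardings. Write its cycle as $\gamma=(p_0,\dots,p_{m-1})$, with indices modulo $m$, where $p_0$ launched it. The probe is at **position** $j$, for $0\le j<m$, while it is in $Q_{p_{j+1}p_j}$. It starts at position $m-1$, and each forwarding decreases its position by one. Its **handlers** are $p_0$ and the processes that have forwarded it. It is **current** until the next meeting of $p_0$, and **stale** afterwards.

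**Lemma 6.**

1. While the probe is current, each handler $p_i$ is committed to $p_{i+1}$. This remains true if the probe has left the queues.
2. If the probe is stale and at position $j$, the token of $\gamma$ is held by some $p_i$ with $1\le i\le j$. In particular, a probe at position $0$ is current.
3. Every queue has length at most $B=n|\Gamma|+2$.

*Proof.* (1) Each handler is committed to its successor when it handles the probe. Consider the first meeting that involves a process $p_i$ which is already a handler. This meeting is with $p_{i+1}$. That process is not a handler, because it would then be committed to $p_{i+2}\ne p_i$. But the successor of every handler other than $p_0$ is a handler. Hence $i=0$, the meeting makes the probe stale, and $p_1$ has not handled it.

(2) Process $p_0$ holds the token from the launch until that meeting, at which it passes the token to $p_1$. Since $p_1$ has not handled the probe, its position, if it still has one, is at least $1$. So the claim holds when the probe becomes stale. It is preserved by the two kinds of step that could affect it.

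- If $p_j$ forwards the probe, then $p_j$ does not hold the token. So $i\le j-1$.
- If the token moves from $p_i$ to $p_{i+1}$, then $Q_{p_{i+1}p_i}$ is empty by Lemma 5. So $j\ne i$, and $i+1\le j$.

(3) When $p_0$ launches a probe for $\gamma$, it holds the token and all its earlier probes are stale. By (2), none of its earlier probes for $\gamma$ is still in a queue. Thus the queues together contain at most one copy of each $\mathsf{probe}(\gamma,r)$. By Lemma 5, a queue contains at most two other messages. ∎

A state is **quiescent** if no Start, Read or Drain step is enabled. In particular, no process in such a state is idle.

**Lemma 7.** The following hold in a quiescent state.

1. If $p$ is in $\mathsf{Wait}(q,o)$, then $q$ is live and is not committed to $p$.
2. If $p$ is in $\mathsf{Meet}(q,o,V)$, then a meeting of $p$ and $q$ is enabled.
3. If no proper step is enabled, the state is final.

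*Proof.* (1) The queue $Q_{qp}$ is empty, so $p$ has read everything that $q$ wrote to it in this period. It did so during its present wait, because it waits for $q$ at most once per period. A request or a $\mathsf{bye}$ would have ended the wait, so $q$ wrote neither. We conclude by Lemma 5.

(2) Process $p$ has read a matching request from $q$ in this period. So $q$ is committed to $p$ with a matching offer, and by (1) it is not waiting.

Suppose that $q$ has quit. It did so on reading a message from $p$. That message was not $\mathsf{bye}$, since $p$ is live, and it was not a request, since the offers match. So it was $\mathsf{probe}(\gamma,q)$ for some $\gamma$ with $\gamma^-(p)=q$. By Lemma 6(2) this probe was current, and it still is, because $q$ has not met since. By Lemma 6(1), its handler $p$ is committed to $\gamma^+(p)\ne q$, a contradiction. Hence $q$ is in a mode $\mathsf{Meet}(p,o',V')$ with $o'$ matching $o$.

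(3) By (2), every live process is waiting. Suppose there is one. By (1), following the awaited partners leads to a cycle $\gamma=(p_0,\dots,p_{m-1})$ of waiting processes with $m\ge 3$. Number it so that $p_0$ holds its token.

Process $p_0$ has held the token since before it began to wait, so it launched a probe for $\gamma$ when it began. The queues $Q_{p_{i+1}p_i}$ are now all empty. No $p_i$ has quit, and no other $p_i$ has held the token since the launch. The probe was therefore forwarded all the way round and read by $p_0$. But then $p_0$ has quit, a contradiction.

So every process has quit and has written $\mathsf{bye}$ to every other. A process in $\mathsf{Drain}(R)$ with $R\ne\varnothing$ would have a message to read. Hence the state is final. ∎

### 3.3 Embedding the machine in the process calculus

We turn the machine into a skeleton $\mathcal U$. The finitely many messages become fresh labels, sent with a dummy value.

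Each queue $Q_{pq}$ becomes a chain of $B$ auxiliary processes, called **cells**, leading from $p$ to $q$. A cell repeatedly receives a message from its predecessor and sends it to its successor. It terminates after passing on $\mathsf{bye}$.

Each $p\in\Pi$ has one procedure for every mode and token set. These use a test $\mathsf{next}$, an expression $\mathsf{val}$, and two commands $\mathsf{step}$ and $\mathsf{adv}$.

| Mode | The procedure starts with |
|---|---|
| $\mathsf{Idle}$ | the test $\mathsf{next}$, whose outcomes are those of rule Start |
| $\mathsf{Local}$ | $\mathsf{step}$ |
| $\mathsf{Wait}(q,o)$, or $\mathsf{Drain}(R)$ with $q=\min R$ | a receive from the last cell of $Q_{qp}$, with a branch for each possible message |
| $\mathsf{Meet}(q,!\ell,V)$ | $q!\ell\langle\mathsf{val}\rangle$, followed by $\mathsf{adv}$ |
| $\mathsf{Meet}(q,?L,V)$ | a receive from $q$ with a branch $\ell(x)$ for each $\ell\in L$, followed by $\mathsf{adv}$ |
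| $\mathsf{Drain}(\varnothing)$ | $\mathbf 0$ |

Each branch then performs the writes prescribed by the corresponding rule, as sends to the first cells of the queues. It ends by calling the procedure for the new mode and token set. The skeleton $\mathcal U$ has finite control.

A skeleton $S$ reachable from $\mathcal U$ represents a machine state $\mathrm{abs}(S)$. The mode and tokens of $p$ are those of the procedure it is about to begin, once its pending writes or pending $\mathsf{adv}$ are done. The queue $Q_{pq}$ consists of the messages in its cells, from the last cell to the first, followed by the pending writes of $p$ to $q$. A **transport** action is a send to a cell or an $\mathsf{adv}$.

**Lemma 8.**

1. Transport actions preserve $\mathrm{abs}(S)$. Every other action performs the corresponding step of the machine.
2. If $S$ enables no transport action, it enables every step of $\mathrm{abs}(S)$. If moreover $\mathrm{abs}(S)$ is final, then $S$ is terminated.
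3. There is a constant $K$, depending only on $n$, such that a run of $\mathcal U$ with $k$ proper steps has length at most $K(k+1)$.

*Proof.* (1) This holds by construction. In particular $\mathrm{abs}(S)$ is a reachable machine state.

(2) Since $\mathsf{bye}$ is the last message of each queue, no cell ahead of a message has terminated. If no transport action is enabled, the occupied cells therefore form a final segment of each chain. A blocked write would require $B$ occupied cells, and so a queue of length greater than $B$. Lemma 6(3) excludes this. Thus nothing is pending, and the first message of each non-empty queue is in its last cell. In a final state every $\mathsf{bye}$ has been read, so all cells have terminated.

(3) There are at most $n+2k$ Start steps. Each writes at most one request and launches at most $|\Gamma|$ probes, and each probe is written at most $n$ times. Counting the $\mathsf{bye}$ messages too, at most $(n+2k)(1+n|\Gamma|)+n^2$ messages are written. Each accounts for at most $B+1$ actions. Finally, $\mathsf{adv}$ occurs at most $2k$ times. ∎

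**Proposition 9.** The skeleton $\mathcal U$ is normed.

*Proof.* Extend a given run for as long as possible, resolving every further test $\mathsf{next}$ with $\mathsf{end}$. Each process takes part in at most one more proper step, so the extension is finite by Lemma 8(3). Its last skeleton $S$ enables no action. By Lemmas 8(2) and 7(3), $\mathrm{abs}(S)$ is final and $S$ is terminated. ∎

## 4 Completeness of Choreographies

In this section we show that the detector preserves the behaviour of the network it runs. Let $U_{\Pi,\Lambda}$ be the projectable choreography obtained from $\mathcal U$ by Propositions 9 and 4(2).

Let $N$ be any network over $(\Pi,\Lambda)$. We define an instance $U[N]$ of $\mathrm{EPP}(U_{\Pi,\Lambda})$. Each $p\in\Pi$ keeps in a variable a pair $(P,\sigma)$, initially its term and store in $N$. The four symbols have the following meanings.

- $\mathsf{next}$ inspects the first constructor of $P$. It returns $\mathsf{end}$ for $\mathbf 0$, the partner and offer for a send or receive, and $\mathsf{local}$ for a command or test.
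- $\mathsf{step}$ performs the first command or test of $(P,\sigma)$, with the same outcomes and labels as in $N$.
- $\mathsf{val}$ evaluates in $\sigma$ the expression that $P$ is about to send.
- $\mathsf{adv}$ silently advances $(P,\sigma)$ past the communication just performed.

After a receive, $\mathsf{adv}$ uses the received value $x$ and the label of the branch in which it occurs. Formally, there is one copy of this symbol for each label. The operations are completed arbitrarily on stores where these descriptions do not apply. They form a one-step interpreter, so they are computable whenever the local code of $N$ is.

By the observation after Proposition 4, we may reason about the corresponding instance of $\mathcal U$. For a reachable state $M$ of this instance, let $\mathrm{sim}(M)$ be the network formed by the pairs $(P,\sigma)$, after any pending $\mathsf{adv}$. Call a step of $M$ **administrative** if it is not proper. The following facts hold by induction on executions.

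- **(S1)** Administrative steps are silent and preserve $\mathrm{sim}(M)$.
- **(S2)** If $p$ is in $\mathsf{Local}$, its term in $\mathrm{sim}(M)$ starts with a command or test. If $p$ is committed to $q$ with offer $o$, that term starts with a communication with $q$ whose offer is $o$.
- **(S3)** A proper step from $M$ to $M'$ is a step from $\mathrm{sim}(M)$ to $\mathrm{sim}(M')$ with the same label.

A process is **dead** in a network if no execution from that network contains a step involving it.

**Lemma 10.** If $p$ has quit in $M$, then $p$ is dead in $\mathrm{sim}(M)$.

*Proof.* We argue by induction on the execution leading to $M$. Dead processes stay dead, so by (S1) and (S3) it suffices to consider the step at which $p$ quits. There are four cases.

- The test $\mathsf{next}$ returned $\mathsf{end}$. Then the simulated term of $p$ is $\mathbf 0$.
- Process $p$ read $\mathsf{bye}$ from $q$. Then $q$ is dead by induction, and by (S2) the next step of $p$ requires $q$.
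- Process $p$ read a request from $q$ that does not match. By Lemma 5 and (S2), the simulated terms of $p$ and $q$ name each other with offers that do not match. Neither can ever move.
- Process $p$ read its own probe for a cycle $(p_0,\dots,p_{m-1})$. All the $p_i$ are handlers, and the probe is current by Lemma 6(2). By Lemma 6(1) and (S2), the simulated term of each $p_i$ names $p_{i+1}$. The first step involving the cycle would be a communication between some $p_i$ and $p_{i+1}$. This is impossible, since $p_{i+1}$ names $p_{i+2}\ne p_i$. ∎

**Theorem 11 (Completeness).** For every network $N$ over $(\Pi,\Lambda)$, the following are equivalent.

1. $N$ is deadlock-free.
2. $N\approx U[N]$.
3. $N\approx M$ for some instance $M$ of the projection of some choreography.

Moreover, an execution of $U[N]$ that simulates $k$ steps of $N$ has length at most $K(k+1)$, where $K$ depends only on $|\Pi|$.

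*Proof.* The bound is Lemma 8(3), and (2) implies (3) trivially.

**(1 ⇒ 2)** We check Definition 2 for the pairs $(\mathrm{sim}(M),M)$ with $M$ reachable. By Lemma 8(3), administrative steps lead from $M$ to a state $\widehat M$ that has no administrative step. By (S1), $\mathrm{sim}(\widehat M)=\mathrm{sim}(M)$. By Lemma 8(2), the machine state of $\widehat M$ is quiescent, and its proper steps are enabled in $\widehat M$.

*Steps of $M$.* These are matched by (S1) and (S3).

*Steps of $\mathrm{sim}(M)$.* The processes involved in such a step are not dead. By Lemma 10 they are live in $\widehat M$, and by quiescence they are not idle.

- If the step is a command or test of $p$, then (S2) forces $p$ to be in $\mathsf{Local}$. The command $\mathsf{step}$ performs it.
- If the step is a communication between $p$ and $q$, then (S2) forces them to be committed to each other. By Lemma 7(1) neither is waiting. By Lemma 7(2) their meeting is enabled, and it performs the communication.

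*Divergence.* Each $\tau$-step of $\mathrm{sim}(M)$ has just been matched by a non-empty sequence of $\tau$-steps. So $M$ diverges if $\mathrm{sim}(M)$ does. Conversely, an infinite silent execution of $M$ contains infinitely many proper steps, by Lemma 8(3). By (S1) and (S3), $\mathrm{sim}(M)$ then diverges.

*Termination.* If $\mathrm{sim}(M)$ is terminated, then $\widehat M$ has no proper step, by (S3), and hence no step at all. It is terminated by Proposition 9. Conversely, if $M$ is terminated, all processes have quit. By Lemma 10, $\mathrm{sim}(M)$ has no step. It is reachable from the deadlock-free network $N$, so it is terminated.

**(3 ⇒ 1)** The network $M$ is deadlock-free by Proposition 4(1). Let $N'$ be reachable from $N$ and have no step. It is related to some $M'$ reachable from $M$. Since $N'$ does not diverge, $M'$ reaches a stable network $M''$ by $\tau$-steps, and $M''$ is still related to $N'$. Then $M''$ has no observable step either, so it is terminated. By Definition 2(2), so is $N'$. ∎

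**Remark 12.** In the proof of (1 ⇒ 2), deadlock-freedom of $N$ is used only in the last sentence. For an arbitrary $N$, the network $U[N]$ is deadlock-free and satisfies clauses 1 and 3 of Definition 2. It terminates where $N$ would deadlock. This is why the theorem is consistent with undecidability: projectability of $U_{\Pi,\Lambda}$ is established once, and the undecidable question is whether $N\approx U[N]$.

## 5 Limits of Completeness

In this section we show that Theorem 11 needs both auxiliary processes and named partners. The results are stated for skeletons, so they do not depend on a particular definition of projection.

A process $p\in\Pi$ is **parked** if its term starts with a command that has no silent outcome in its current store. A parked process stays where it is until it emits an event $p{:}a$. If $M$ is stable and is related to a network with a step $p{:}a$, then $p$ is parked in $M$.

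### 5.1 Auxiliary processes are necessary

**Theorem 13.** There is a recursion-free deadlock-free network $N$ with four processes such that no $M\approx N$ on the same four processes has a deadlock-free finite-control skeleton. This holds even if $M$ uses additional hidden labels.

*Proof.* Let $N$ be network (1), with a command emitting the event $\mathsf{go}$ inserted before each of the twelve blocks. The command $\mathsf{in}$ emits the number it reads. The network does not diverge. Until a third block begins it has no $\tau$-step, so its state is determined by its observable trace.

Suppose such an $M$ exists. Run it silently to a stable state $M_0$, in which all four processes are parked.

*First blocks.* For each $v\in\mathbb N$, choose an execution $\alpha_v$ from $M_0$ that matches the first blocks of $p$ and $r$ with input $v$ and ends in a stable state. It involves only $p$ and $r$, since $q$ and $s$ are parked, and it leaves $p$ and $r$ parked again. Choose $\beta_w$ similarly for $q$ and $s$ with input $w$. The two involve disjoint processes, so $\alpha_v\beta_w$ is an execution. Call its last state $M_{vw}$.

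*Second blocks.* In the same way, choose executions $\lambda_{vw}$ and $\rho_{vw}$ from $M_{vw}$ matching the second blocks of $p,q$ and of $r,s$, respectively. Each involves only its own pair and leaves that pair parked.

*Third blocks.* After $\lambda_{vw}\rho_{vw}$, let $a$ be any process, and let $b$ be its last partner in $N$ on inputs $v,w$. There is an execution in which $a$ and $b$ emit $\mathsf{go}$ and communicate, while the other two stay parked. The first communication of $a$ in it, hidden or not, must be with $b$. So some sequence $\varepsilon^a_{vw}$ of local steps of $a$ brings it to a send or receive naming $b$.

By finite control, there are $v\ne v'$ such that $\alpha_v$ and $\alpha_{v'}$ leave $p$ and $r$ with the same terms. Then $M_{vv}$ and $M_{v'v}$ have the same skeleton. That skeleton can perform the actions of
$$\lambda_{vv}\,\varepsilon^p_{vv}\,\varepsilon^q_{vv}\qquad\text{followed by those of}\qquad\rho_{v'v}\,\varepsilon^r_{v'v}\,\varepsilon^s_{v'v},$$
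because the first sequence involves only $p,q$ and the second only $r,s$. Afterwards $p$ names $r$, $r$ names $q$, $q$ names $s$, and $s$ names $p$. The skeleton is not terminated and enables no action, a contradiction. ∎

### 5.2 Shared channels

Consider the variant of the calculus in which sends and receives name a channel, as in [1]. Any two processes with matching prefixes on the same channel may communicate. A **race** is a state in which two processes are ready to send, or two are ready to receive, on the same channel. A network or skeleton is **race-free** if it cannot reach a race.

A finite-control network is **computable** if its values are effectively coded, its expressions and tests are computable, and, given a store, one can enumerate the outcomes of a command and decide whether one of them is silent.

**Theorem 14.** With shared channels, there is a computable, finite-control, race-free and deadlock-free network $N$ with three processes such that no computable $M\approx N$ has a race-free finite-control skeleton. This holds for any number of auxiliary processes.

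*Proof.* Let $A_i$ be the set of those $y$ such that the $y$-th Turing machine halts on input $y$ with output $i$. No decidable set contains $A_0$ and is disjoint from $A_1$ [17].

In $N$, process $p$ reads $y$ from the environment and sends it to $q$. Both then loop forever. Each iteration emits $\mathsf{tick}$ and then simulates one more step of the machine. If the machine halts with output $0$, then $p$ sends once on a channel $k$. If it halts with output $1$, then $q$ does so. The third process $r$ receives once on $k$ and terminates. This network is race-free and deadlock-free, and it does not diverge.

Suppose such an $M$ exists. Given $y$, we can find by search a stable state $M_y$ reached with the observable trace consisting of the input of $y$ and its transmission to $q$. Let $S_y$ be its skeleton. Both $p$ and $q$ are parked in $M_y$. Their commands are the only actions that $S_y$ enables, because any other would yield a silent step or an event of $r$.

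We claim that $S_y\ne S_z$ whenever $y\in A_0$ and $z\in A_1$. Suppose both equal $S$. From $M_y$, process $p$ can tick repeatedly and then communicate with $r$, while $q$ stays parked. So $S$ has a run $v$ that involves $r$ but not $q$. Symmetrically, it has a run $w$ that involves $r$ but not $p$.

Choose prefixes $v'\mu$ of $v$ and $w'\nu$ of $w$ that share a process and have minimal total length. By minimality, $v'\mu$ shares no process with $w'$, and $w'\nu$ shares none with $v'$. Hence $v'w'$ is a run after which both $\mu$ and $\nu$ are enabled. These two actions share a process $a$ that has not moved since $S$. Also $a\notin\{p,q\}$, as it occurs in both $v$ and $w$.

The term of $a$ cannot start with a command or test, because $S$ would enable it. So $\mu$ and $\nu$ are communications of $a$ on the same channel, with partners $b$ and $b'$. If $b\ne b'$, the run $v'w'$ reaches a race. If $b=b'$, then $b$ has not moved either, and $S$ already enables $\mu$. Both cases are impossible, which proves the claim.

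The map $y\mapsto S_y$ is computable and has finite range. The preimage of the finite set $\{S_y\mid y\in A_0\}$ is therefore decidable. It contains $A_0$ and is disjoint from $A_1$, a contradiction. ∎

## 6 Related Work

The table compares Theorem 11 with the closest completeness results.

| Work | Networks covered | Addressing | Auxiliary processes |
|---|---|---|---|
| Acclavio, Manara, Montesi [1] | recursion-free, race-free, deadlock-free | mobile channels | no |
| van Glabbeek, Höfner, Horne [8] | finite-state, lock-free under justness | names | no |
| Pischke, Yoshida [16] | typable by a live finite-state context | names | no |
| Acclavio et al. [2] | finite-state, lock-free | names | no |
| This paper | all deadlock-free networks, with arbitrary data and recursion | names | yes, necessarily |

**Choreography Extraction and Global Types.** Extraction by symbolic execution was developed in [5] and extended to some networks with spawning in [10]. Proposition 4 adapts the scheduling arguments of [2,5,8,16]. These methods do not apply to (1), whose skeleton deadlocks. Theorem 13 shows that no rewriting of its four processes removes this obstacle. Our choreographies, like those of [2], let a process wait for the exit of a loop in which it takes no part. We do not claim that $U_{\Pi,\Lambda}$ is balanced in the sense of [16], or that it is projectable with the inductive merge of [14].

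**Computation and Data.** Cruz-Filipe and Montesi [6] show that choreographies compute all partial recursive functions. Theorem 11 concerns the whole interactive behaviour of a network, including its interleavings and its branching. Li, Stutz, Wies and Zufferey [12] characterise the implementable global protocols with data. Their problem goes from a given protocol to a network, and its solution may depend on facts about the data. Here the correctness of projection is independent of the data.

**Deadlock Detection.** Probes along wait-for edges are due to Chandy, Misra and Haas [4]. Mitchell and Merritt [13] propagate information against the direction of waiting, as we do, and Olson and Evans [15] apply their algorithm to Kahn networks. Rowicki, Francalanza and Scalas [18] give verified monitors based on probes. These algorithms use controllers that serve several sources, or inspect the state of another process. Neither facility exists in our calculus. Circulating tokens are also classical. To our knowledge, their use to make probing finite-state and race-free with bounded queues is new. Auxiliary processes were used to encode asynchrony in choreographies in [7], with process spawning. Lemma 6 lets us use a fixed number of them.

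## 7 Conclusion and Future Works

For synchronous networks with named partners, finite choreographies express exactly the deadlock-free behaviours, however complex the local computation is. One choreography suffices for each choice of names and labels. We leave three questions open.

**Cost.** The overhead per simulated step is independent of the network's code. However, our construction uses all cycles on $n$ names, so this overhead and the number of cells are $2^{\Theta(n\log n)}$ in our bounds. We do not know whether polynomially many auxiliary processes suffice.

**Asynchrony and Spawning.** Our bound on the queues uses synchronous meetings and a fixed set of processes. Networks with unbounded message buffers or process creation would need a different argument.

**Mobility.** Process names can be passed as data in our setting, while Theorem 14 excludes unrestricted race-free channel sharing. It would be useful to know exactly which disciplines of channel ownership between these two admit a completeness theorem.
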